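\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Nc{{\mathcal N}}
\def\Pc{{\mathcal P}}
\def\Sc{{\mathcal S}}
\def\Ec{{\mathcal E}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\par\nopagebreak\smallskip}

\begin{document}

\title[A single scale proof of small cap decoupling]{A single scale proof of small cap decoupling for the parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the small cap decoupling theorem of Demeter, Guth and Wang for the parabola, in its full range. After the usual bilinear reduction, each level set is estimated at one spatial scale, which is determined by its height. The argument needs no wave packets, no pruning, no Kakeya-type estimate and no earlier decoupling theorem.

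For caps strictly between the two extreme sizes, the same argument removes the $R^\epsilon$ loss. In that range it confirms a conjecture of Fu, Guth and Maldague on exponential sums.
\end{abstract}

\maketitle

\section{A brief overview of small cap decoupling and its proofs}

This paper is about one inequality, the small cap decoupling for the parabola.
\smallskip

We write $e(t)=e^{2\pi it}$, and we say that $F$ has spectrum in $B\subset\R^2$ if $\widehat F$ vanishes almost everywhere outside $B$. The function with Fourier transform $1_B\widehat F$ is denoted by $\Pc_BF$. For $R\ge1$ let
$$\Nc(R^{-1})=\{\xi\in\R^2:\;|\xi_1|\le 1,\;|\xi_2-\xi_1^2|\le R^{-1}\}.$$
Given $\frac12\le\alpha\le1$, cut this set into almost rectangular boxes $\gamma$ of length $\sim R^{-\alpha}$ and thickness $\sim R^{-1}$, and call the partition $\Gamma_\alpha(R^{-1})$. The boxes have canonical scale if $\alpha=\frac12$, and are called small caps otherwise. The critical exponent is
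$$p_\alpha=2+\frac2\alpha\in[4,6].$$

\begin{te}[{\cite[Theorem 3.1]{DGW}}]
\label{dgw}
Let $F$ be a Schwartz function with spectrum in $\Nc(R^{-1})$. If $2\le p\le p_\alpha$ and $\epsilon>0$, then
$$\|F\|_{L^p(\R^2)}\lesssim_\epsilon R^{\alpha(\frac12-\frac1p)+\epsilon}\Big(\sum_{\gamma\in\Gamma_\alpha(R^{-1})}\|\Pc_\gamma F\|_{L^p(\R^2)}^p\Big)^{\frac1p}.$$
\end{te}

Neither the range of $p$ nor the exponent $\alpha(\frac12-\frac1p)$ can be improved. The paper \cite{DGW} also has results for the moment curve and the cone, which we do not revisit.
\smallskip

The original proof starts from a wave packet decomposition. It combines a refined flat decoupling, an incidence bound for tubes related to \cite{GSW}, and the refined decoupling of \cite{GIOW}. The last of these rests on the $l^2$ decoupling theorem of Bourgain and Demeter \cite{BD}.

Fu, Guth and Maldague \cite{FGM} found a second proof, through sharp estimates for level sets. It follows the high-low method of Guth, Maldague and Wang \cite{GMW}. One introduces about $\epsilon^{-1}$ scales, prunes the wave packets at each of them, and sorts the points of the level set by the scale at which a square function is dominated by its high frequencies. Guth and Maldague \cite{GM} gave a third proof, in which wave envelopes are pruned at many scales. Johnsrude \cite{J} refined that argument and replaced $R^\epsilon$ with a power of $\log R$. See \cite{KWY} for related estimates with logarithmic loss.

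At the canonical scale there are now estimates with no loss for $p<6$, and with the sharp logarithmic loss for exponential sums at $p=6$. We refer to Deng, Fan, Guo, Guo and Luo \cite{DFGGL}, Li and Yung \cite{LY} and Du \cite{Du}. These works also prune at many scales. They prove $l^2$ inequalities, which we do not recover. The $l^p$ inequality in Theorem \ref{dgw} turns out to require much less.
\smallskip

Section \ref{s2} states what we prove and describes the idea. Sections \ref{s3} and \ref{s4} contain the whole proof. Beyond Plancherel's theorem and the standard integral inequalities, the only result they quote is the Riesz--Thorin theorem.

\section{The new result and the method of proof}
\label{s2}

We allow a slightly more general family of caps.

\begin{te}
\label{main}
Let $\frac12\le\alpha\le1$. Let $\Gamma$ be a family of subsets of
$$\{\xi:\;|\xi_1|\le2,\;|\xi_2-\xi_1^2|\le R^{-1}\}$$
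with diameter $O(R^{-\alpha})$, such that each vertical strip of width $R^{-\alpha}$ meets $O(1)$ of them. Let $F_\gamma\in L^2(\R^2)$ have spectrum in $\gamma$. Then for $2\le p\le p_\alpha$ and $\epsilon>0$
\begin{equation}
\label{mainineq}
\Big\|\sum_{\gamma\in\Gamma}F_\gamma\Big\|_{p}\lesssim_\epsilon R^{\alpha(\frac12-\frac1p)+\epsilon}\Big(\sum_{\gamma\in\Gamma}\|F_\gamma\|_{p}^p\Big)^{\frac1p}.
\end{equation}
If $\frac12<\alpha<1$, then \eqref{mainineq} also holds with $\epsilon=0$.
\end{te}

The constant may depend on $\alpha$ and on the constants in the hypothesis, but not on $R$. The boxes in $\Gamma_\alpha(R^{-1})$ are disjoint and have area $\sim R^{-1-\alpha}$, so they satisfy the strip condition. Thus Theorem \ref{dgw} is the special case $F_\gamma=\Pc_\gamma F$.

The next statement is the case $1<s<2$ of the conjecture in the introduction of \cite{FGM}, where $s=1/\alpha$.

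\begin{co}
\label{sums}
Let $\frac12<\alpha<1$ and $2\le p\le p_\alpha$. If the points of $\Xi\subset[-1,1]$ are $\gtrsim R^{-\alpha}$ apart and $|a_\xi|\le1$, then for every square $Q_R$ of side length $R$
$$\Big(\frac1{R^2}\int_{Q_R}\Big|\sum_{\xi\in\Xi}a_\xi e(x_1\xi+x_2\xi^2)\Big|^pdx\Big)^{\frac1p}\lesssim R^{\frac\alpha2}.$$
\end{co}
\begin{proof}
Let $y$ be the center of $Q_R$. Take a Schwartz function $\phi$ with spectrum in $B(0,\frac1{10})$ and $|\phi|\ge1$ on $[-1,1]^2$. Apply Theorem \ref{main} to the $O(R^\alpha)$ functions $a_\xi e(x_1\xi+x_2\xi^2)\phi(\frac{x-y}R)$. They have spectrum in the discs $B((\xi,\xi^2),\frac1{10R})$, and their $L^p$ norms are $O(R^{2/p})$.
\end{proof}

\begin{re}
When $p=p_\alpha$, some loss is necessary at both extreme values of $\alpha$. For $\alpha=\frac12$ this is due to Bourgain \cite{Bo}. For $\alpha=1$, take $\Xi=R^{-1}\Z\cap[-1,1]$ and $a_\xi=1$. By comparison with an integral and stationary phase, the sum has size $\sim Rx_2^{-1/2}$ when $|x_1|\le x_2$ and $1\ll x_2\ll R$. The mean of its fourth power over $[-\frac R2,\frac R2]^2$ is therefore $\gtrsim R^2\log R$.
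\end{re}

Here is an informal account of the method, ignoring logarithms. Suppose that $F$ is the sum of $N\sim R^\alpha$ pieces with $|F_\gamma|\le1$. We wish to measure the set $E$ where two transverse parts of $F$ both exceed $\lambda$. Let $M(z)$ be the average of $|F|^2$ over the ball of radius $r$ centered at $z$. There are three elementary facts about $M$.
\begin{enumerate}
\item Bernstein's inequality gives $|F|^2\lesssim rM$.
\item Expanding the square gives $M=O(N)+H$, where
$$\|H\|_2^2\lesssim\Big(\frac Nr+\frac{N^2}R\Big)\sum_\gamma\|F_\gamma\|_2^2.$$
\item The bilinear $L^4$ estimate bounds $\lambda^4|E|$ by the integral of $M^2$ over the $r$-neighborhood of $E$.
\end{enumerate}
We choose
$$r=\frac{\lambda^2}{CN},$$
with $C$ a large constant. By (1), $M$ is then much larger than $N$ on the whole $r$-neighborhood of $E$, so $M\le2|H|$ there. Now (3) and (2) give
$$\lambda^4|E|\lesssim\Big(\frac{N^2}{\lambda^2}+\frac{N^2}R\Big)\sum_\gamma\|F_\gamma\|_2^2.$$
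This is the bilinear form of the sharp level set estimate of \cite{FGM}.
\smallskip

None of the three facts is new. The orthogonality behind (2) and (3) goes back to Fefferman \cite{Fe} and C\'ordoba \cite{Co}. Feeding a high-low splitting into (3) is the scheme of \cite{GMW} and \cite{FGM}. The whole difference between a square function and the finest one is estimated in $L^2$ in \cite{LY}; see also \cite{DFGGL}. The closest precedent for our use of (1) is the ``weak high domination'' of \cite{GM}, where the Cauchy--Schwarz inequality shows that the square function of a pruned piece of $F$ is dominated by high frequencies. What we add is the choice of $r$. It makes $F$ itself high dominated on all of $E$, so that nothing has to be pruned and no other scale has to be examined.

\section{An orthogonality estimate for products}
\label{s3}

We work with caps of unit length, centered at integers. For $D\ge1$ and $n\in\Z$ let
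$$\omega_n=\{\xi\in\R^2:\;|\xi_1-n|\le1,\;|\xi_2-\xi_1^2|\le D\}.$$
Eventually there will be $N\sim R^\alpha$ caps, and their thickness will be $D\sim N^2/R$. Implicit constants never depend on $N$ or $D$.

We call $f_1,\ldots,f_N\in L^2(\R^2)$ {\em admissible} if each $f_n$ has spectrum in $\omega_n$ and satisfies $|f_n|\le1$. Such functions are continuous. We write
$$f=\sum_{n=1}^Nf_n,\qquad f_I=\sum_{n\in I}f_n,\qquad \Ec=\sum_{n=1}^N\|f_n\|_2^2.$$

For $k\in\Z$, the Galilean map $G_k(\xi)=(\xi_1+k,\xi_2+2k\xi_1+k^2)$ preserves the quantity $\xi_2-\xi_1^2$, and takes $\omega_n$ to $\omega_{n+k}$. Composing $\widehat g$ with $G_k$ changes $|g|$ only by an area preserving linear change of variables. Thus any $N$ consecutive indices are as good as $1,\ldots,N$.

\begin{lem}
\label{orth}
Let $f_1,\ldots,f_N$ be admissible, and let $\Sc$ be any set of pairs of indices $(n,n')$ with $|n-n'|\ge4$. Then
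$$\Big\|\sum_{(n,n')\in\Sc}f_n\overline{f_{n'}}\Big\|_2^2\lesssim\sum_{(n,n')\in\Sc}\Big(1+\frac D{|n-n'|}\Big)\|f_n\|_2^2.$$
\end{lem}
\begin{proof}
The product $f_n\overline{f_{n'}}$ has spectrum in $\omega_n-\omega_{n'}$. Let $\zeta=\xi-\xi'$ with $\xi\in\omega_n$ and $\xi'\in\omega_{n'}$. Then $|\zeta_1|\ge\frac12|n-n'|$ and $|\zeta_2-\zeta_1(\xi_1+\xi_1')|\le2D$. We get
$$|(n-n')-\zeta_1|\le2,\qquad\Big|(n+n')-\frac{\zeta_2}{\zeta_1}\Big|\le2+\frac{2D}{|\zeta_1|}.$$
So a given $\zeta$ lies in $\omega_n-\omega_{n'}$ for only $O(1+D/|\zeta_1|)$ pairs in $\Sc$, and for each of these pairs $D/|\zeta_1|\le 2D/|n-n'|$. By the Cauchy--Schwarz inequality,
$$\Big|\sum_{\Sc}\widehat{f_n\overline{f_{n'}}}(\zeta)\Big|^2\lesssim\sum_{\Sc}\Big(1+\frac D{|n-n'|}\Big)\Big|\widehat{f_n\overline{f_{n'}}}(\zeta)\Big|^2.$$
Integrate in $\zeta$, then use Plancherel's theorem and $|f_{n'}|\le1$.
\end{proof}

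\section{The proof of Theorem \ref{main}}
\label{s4}

We make two routine reductions, and then give the single scale argument in subsection \ref{core}.

\subsection{An initial reduction to level sets}

For $4<q<6$ write
$$\Phi_N(\lambda)=\frac{N^2}{\lambda^6}+\frac{DN^{q-4}}{\lambda^q}.$$

\begin{te}
\label{level}
Let $4<q<6$. If $f_1,\ldots,f_N$ are admissible and $\lambda>0$, then
$$|\{|f|>\lambda\}|\lesssim_q\Phi_N(\lambda)\,\Ec.$$
\end{te}

\begin{proof}[Proof that Theorem \ref{level} implies Theorem \ref{main}]
This is Marcinkiewicz's interpolation argument, followed by a change of variables.

\step{1. The operator $T$}

Fix a smooth $\chi$ supported in $[-1,1]$ and equal to $1$ on $[-\frac34,\frac34]$. Define $k_n$ by
$$\widehat{k_n}(\xi)=c\,\chi(\xi_1-n)\,\chi\Big(\frac{\xi_2-\xi_1^2}D\Big).$$
The affine substitution $\xi\mapsto G_n(\xi_1,D\xi_2)$ turns this into $c\chi(\xi_1)\chi(\xi_2-\xi_1^2/D)$, whose support and derivatives are bounded uniformly in $D\ge1$. Hence $\|k_n\|_1\le1$ for a suitable absolute constant $c>0$.

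Let $\mu$ be the product of Lebesgue and counting measure on $\R^2\times\{1,\ldots,N\}$. For a function $u=(u_1,\ldots,u_N)$ on this space let
$$Tu=\sum_{n=1}^Nk_n*u_n,$$
and let $\|T\|_p$ be the norm of $T:L^p(\mu)\to L^p(\R^2)$. Since $\|k_n\|_1\le1$ and no point lies in more than three of the $\omega_n$, we have
\begin{equation}
\label{trivial}
\|T\|_2\lesssim1,\qquad\|T\|_\infty\le N.
\end{equation}
If $u\in L^2(\mu)$ and $|u|\le a$, the functions $a^{-1}k_n*u_n$ are admissible. Theorem \ref{level} then gives
\begin{equation}
\label{restricted}
|\{|Tu|>\lambda\}|\lesssim_q\Phi_N(\lambda/a)\,\mu(\{u\ne0\}).
\end{equation}

\step{2. Summing over the heights}

We claim that
\begin{equation}
\label{Tp}
\|T\|_p^p\lesssim_pN^{\frac p2-1}+DN^{p-4},\qquad4<p<6.
\end{equation}
Take $q=\frac{4+p}2$ and $\kappa=\frac17\min(6-p,p-q)$. Let $t$ run over the numbers $2^jN^{1/2}$ in the interval $[N^{1/2},N]$, and put
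$$b_t=b\Big[\Big(\frac{N^{1/2}}t\Big)^\kappa+\Big(\frac tN\Big)^\kappa\Big],$$
with $b=b(p)>0$ so small that $\sum_tb_t\le1$.

Given $u\in L^p(\mu)$ and $\lambda>0$, write $u=u'+\sum_tu^{(t)}+u''$. Here $u'$ is the part of $u$ where $|u|>\lambda N^{-1/2}$, and $u^{(t)}$ is the part where $\frac\lambda{2t}<|u|\le\frac\lambda t$. The remainder satisfies $|u''|\le\lambda/N$, so $|Tu''|\le\lambda$. Wherever $|Tu|>3\lambda$, we must therefore have $|Tu'|>\lambda$, or $|Tu^{(t)}|>b_t\lambda$ for some $t$. We use the $L^2$ bound for $u'$ and \eqref{restricted} for $u^{(t)}$. Since $\Phi_N(b_tt)\le b_t^{-6}\Phi_N(t)$,
$$|\{|Tu|>3\lambda\}|\lesssim_p\frac1{\lambda^2}\int_{|u|>\lambda N^{-1/2}}|u|^2d\mu+\sum_tb_t^{-6}\Phi_N(t)\,\mu\Big(\Big\{|u|>\frac\lambda{2t}\Big\}\Big).$$
Integration against $\lambda^{p-1}d\lambda$ leads to
$$\|T\|_p^p\lesssim_pN^{\frac p2-1}+\sum_tb_t^{-6}t^p\Phi_N(t).$$
By the choice of $\kappa$,
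\begin{align*}
b_t^{-6}t^p\Phi_N(t)&=b_t^{-6}\Big[N^{\frac p2-1}\Big(\frac{N^{1/2}}t\Big)^{6-p}+DN^{p-4}\Big(\frac tN\Big)^{p-q}\Big]\\
&\lesssim_pN^{\frac p2-1}\Big(\frac{N^{1/2}}t\Big)^{\kappa}+DN^{p-4}\Big(\frac tN\Big)^{\kappa}.
\end{align*}
Summing the two geometric series proves \eqref{Tp}.

\step{3. Returning to the caps $\gamma$}

Dilate the frequency plane by $(\xi_1,\xi_2)\mapsto(\Lambda\xi_1,\Lambda^2\xi_2)$. We take $\Lambda$ to be a small constant multiple of $R^\alpha$, so that the image of each $\gamma$ has width at most $\frac12$ in the $\xi_1$ direction. Let $D=1+2\Lambda^2/R$. The image of $\gamma$ lies in
$$\{|\xi_1-n|\le\tfrac34,\;|\xi_2-\xi_1^2|\le\tfrac D2\}$$
for some integer $n=n(\gamma)$, and $\widehat{k_n}=c$ on this set. After a Galilean map we may assume that $1\le n(\gamma)\le N$, with $N\sim R^\alpha$.

Let $u_n$ be the sum of the $O(1)$ transformed functions $F_\gamma$ with $n(\gamma)=n$. Then $Tu=c\sum_nu_n$, and so
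$$\Big\|\sum_\gamma F_\gamma\Big\|_p\lesssim\|T\|_p\Big(\sum_\gamma\|F_\gamma\|_p^p\Big)^{\frac1p}.$$
It remains to check that
\begin{equation}
\label{goal}
\|T\|_p\lesssim_\epsilon N^{\frac12-\frac1p+\epsilon},\qquad2\le p\le p_\alpha,
\end{equation}
with $\epsilon=0$ allowed when $4<p_\alpha<6$. By the Riesz--Thorin theorem and $\|T\|_2\lesssim1$, we need only consider $p=p_\alpha$.

Since $D\lesssim R^{2\alpha-1}\sim N^{3-\frac{p_\alpha}2}$, inequality \eqref{Tp} gives
$$\|T\|_p^p\lesssim_pN^{\frac p2-1}\big(1+N^{\frac{p-p_\alpha}2}\big),\qquad4<p<6.$$
If $4<p_\alpha<6$, we set $p=p_\alpha$ and obtain \eqref{goal} with $\epsilon=0$. If $p_\alpha=4$, we set $p=4+\sigma$ with $\sigma>0$ small, and interpolate with the $L^2$ bound in \eqref{trivial} to get $\|T\|_4^4\lesssim_\sigma N^{1+\sigma/2}$. If $p_\alpha=6$, we set $p=6-\sigma$ and interpolate with the $L^\infty$ bound to get $\|T\|_6^6\lesssim_\sigma N^{2+\sigma/2}$. This proves \eqref{goal} in all cases.
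\end{proof}

\subsection{A bilinear reduction for Theorem \ref{level}}

The broad-narrow argument of Bourgain and Guth \cite{BG} reduces Theorem \ref{level} to the following estimate.

\begin{te}
\label{bil}
Let $f_1,\ldots,f_N$ be admissible, and let $K\ge1$ and $0<\lambda\le N$. Assume that $I,J\subset\{1,\ldots,N\}$ satisfy $\dist(I,J)\ge\max(4,N/K)$. Then
$$|\{|f_I|>\lambda,\;|f_J|>\lambda\}|\lesssim_K\frac1{\lambda^4}\Big(\frac{N^2}{\lambda^2}+D\log\frac{2N}\lambda\Big)\Ec.$$
\end{te}

\begin{proof}[Proof that Theorem \ref{bil} implies Theorem \ref{level}]
Let $A(N)$ be the best constant in Theorem \ref{level} for families of $N$ functions. Since $\|f\|_6^6\le N^4\|f\|_2^2\le N^5\Ec$, Chebyshev's inequality gives $A(N)\le N^3$. Fix an integer $K=K(q)\ge4$ with $4^6K^{4-q}\le\frac12$. Then
\begin{equation}
\label{gain}
\Phi_{N/K}(\lambda/4)\le4^6K^{4-q}\Phi_N(\lambda)\le\tfrac12\Phi_N(\lambda).
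\end{equation}
By adding zero functions to the family we may assume that $N$ is a power of $K$. This increases $\Phi_N$ by a factor of at most $K^2$. We may also assume that $\lambda\le N$, as otherwise the level set is empty.

Let $N\ge K^2$, and split $\{1,\ldots,N\}$ into $K$ blocks of $N/K$ consecutive integers. Suppose that $|f(x)|>\lambda$, and call a block $I$ large if $|f_I(x)|>\frac\lambda{2K}$. The other blocks contribute at most $\frac\lambda2$ to $|f(x)|$. If no two large blocks are non-adjacent, there are at most two of them, and one satisfies $|f_I(x)|>\frac\lambda4$. Thus
$$\{|f|>\lambda\}\subset\bigcup_I\Big\{|f_I|>\frac\lambda4\Big\}\;\cup\bigcup_{\dist(I,J)\ge N/K}\Big\{|f_I|>\frac\lambda{2K},\;|f_J|>\frac\lambda{2K}\Big\}.$$
By Galilean invariance and \eqref{gain}, the first union has measure at most
$$\sum_IA(N/K)\Phi_{N/K}(\lambda/4)\sum_{n\in I}\|f_n\|_2^2\le\tfrac12A(N/K)\Phi_N(\lambda)\Ec.$$
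The second has measure $O_q(\Phi_N(\lambda)\Ec)$, by Theorem \ref{bil} and the inequality $\log\frac{4KN}\lambda\lesssim_q(\frac N\lambda)^{q-4}$. We conclude that
$$A(N)\le\tfrac12A(N/K)+O_q(1).$$
Together with $A(K)\le K^3$, this shows that $A(N)\lesssim_q1$.
\end{proof}

\subsection{Proof of Theorem \ref{bil}}
\label{core}

Let $E$ be the open set $\{|f_I|>\lambda,\;|f_J|>\lambda\}$, and let
$$m=C_0\frac{N^2}{\lambda^2}\ge1.$$
The absolute constant $C_0\ge1$ will be chosen in Step 4. In the notation of Section \ref{s2}, $m=N/r$. Our task is to show that
\begin{equation}
\label{task}
\lambda^4|E|\lesssim_K(m+D\log(2m))\,\Ec.
\end{equation}
Lemma \ref{orth} with $\Sc=I\times J$ gives
$$\lambda^4|E|\le\|f_I\overline{f_J}\|_2^2\lesssim(N+KD)\Ec.$$
This proves \eqref{task} if $m>\frac N{8K}$ or $D>N$. From now on we assume that
\begin{equation}
\label{range}
m\le\frac N{8K},\qquad D\le N.
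\end{equation}
Whatever we define or prove for $I$ applies equally to $J$.

\step{1. The local mass}

Fix a Schwartz function $\psi$ with spectrum in $[-1,1]^2$, such that $|\psi|\ge1$ on $[-1,1]^2$. Let
$$Q=\Big[-\frac1m,\frac1m\Big]\times\Big[-\frac1{mN},\frac1{mN}\Big],\qquad\psi_Q(x)=\psi(mx_1,mNx_2),\qquad w=\frac{|\psi_Q|^2}{|Q|}.$$
Then $|Q|=\frac4{m^2N}$ and $|\psi_Q|\ge1$ on $Q$. The weight $w$ has spectrum in $\{|\xi_1|\le2m\}$, and $\|w\|_1$ is an absolute constant. For $z\in\R^2$ define
$$g_{I,z}(x)=\psi_Q(z-x)f_I(x),\qquad M_I(z)=\frac{\|g_{I,z}\|_2^2}{|Q|}=(w*|f_I|^2)(z).$$

Multiplication by $\psi_Q(z-\cdot)$ moves a frequency $\xi\in\omega_n$ by a vector $\eta$ with $|\eta_1|\le m$ and $|\eta_2|\le mN$. Since $|\xi_1|\le2N$, this changes $\xi_2-\xi_1^2$ by at most $mN+4mN+m^2$. In view of \eqref{range}, the function $g_{I,z}$ has spectrum in
$$\Omega_I=\{\xi:\;\dist(\xi_1,I)\le2m,\;|\xi_2-\xi_1^2|\le7mN\}.$$

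\step{2. The local bilinear estimate}

Fix $\zeta$, and suppose that $\xi\in\Omega_I$ and $\xi-\zeta\in\Omega_J$. Then
$$|\zeta_1|\ge\frac NK-4m\ge\frac N{2K}\qquad\text{and}\qquad|\zeta_2+\zeta_1^2-2\zeta_1\xi_1|\le14mN.$$
These conditions confine $\xi_1$ to an interval of length $28Km$. Therefore
$$|\Omega_I\cap(\zeta+\Omega_J)|\lesssim Km^2N\sim\frac K{|Q|}.$$
The Fourier transform of $g_{I,z}\overline{g_{J,z}}$ at $\zeta$ is the integral of $\widehat{g_{I,z}}(\xi)\overline{\widehat{g_{J,z}}(\xi-\zeta)}$ over this intersection. The Cauchy--Schwarz inequality and Plancherel's theorem give
$$\int|g_{I,z}(x)g_{J,z}(x)|^2dx\lesssim\frac K{|Q|}\|g_{I,z}\|_2^2\|g_{J,z}\|_2^2=K|Q|M_I(z)M_J(z).$$
The integrand on the left exceeds $\lambda^4$ whenever $x\in E$ and $z\in x+Q$. Integrating over $z\in E+Q$ and dividing by $|Q|$, we find
\begin{equation}
\label{local}
\lambda^4|E|\lesssim K\int_{E+Q}M_IM_J.
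\end{equation}

\step{3. The local mass is large near $E$}

Let $z\in x+Q$ with $x\in E$. Since $|\Omega_I|\lesssim mN^2$,
$$\lambda^2\le|g_{I,z}(x)|^2\le\|\widehat{g_{I,z}}\|_1^2\le|\Omega_I|\,\|g_{I,z}\|_2^2\lesssim\frac NmM_I(z).$$
By the definition of $m$, this says that
\begin{equation}
\label{large}
M_I\ge c_1C_0N\quad\text{on }E+Q,
\end{equation}
where $c_1>0$ is an absolute constant that does not depend on $C_0$.

\step{4. The local mass is rarely large}

Expand $M_I=\sum_{n,n'\in I}w*(f_n\overline{f_{n'}})$. A term with $|n-n'|>2m+2$ vanishes, because $f_n\overline{f_{n'}}$ then has spectrum in $\{|\xi_1|>2m\}$. The terms with $|n-n'|\le3$ contribute at most $7N\|w\|_1$, because $|f_n|\le1$. So
$$M_I\le7N\|w\|_1+|H_I|,\qquad H_I=w*\sum_{\substack{n,n'\in I\\4\le|n-n'|\le2m+2}}f_n\overline{f_{n'}}.$$
We now choose $C_0$ so that $c_1C_0\ge14\|w\|_1$. Then \eqref{large} forces
\begin{equation}
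\label{high}
M_I\le2|H_I|\quad\text{on }E+Q.
\end{equation}
On the other hand, Young's inequality and Lemma \ref{orth} show that
\begin{equation}
\label{variance}
\|H_I\|_2^2\lesssim\sum_{4\le h\le2m+2}\Big(1+\frac Dh\Big)\Ec\lesssim(m+D\log(2m))\,\Ec.
\end{equation}

\step{5. Combining the estimates}

By \eqref{local}, \eqref{high} and \eqref{variance},
$$\lambda^4|E|\lesssim K\|H_I\|_2\|H_J\|_2\lesssim K(m+D\log(2m))\,\Ec.$$
This is \eqref{task}. Theorem \ref{bil} is proved, and with it Theorems \ref{level}, \ref{main} and \ref{dgw}.\qed

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

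\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{Co} A. C\'ordoba, \emph{Geometric Fourier analysis}, Ann. Inst. Fourier 32 (1982), 215--226.

\bibitem{DGW} C. Demeter, L. Guth and H. Wang, \emph{Small cap decouplings}, with an appendix by D. R. Heath-Brown, Geom. Funct. Anal. 30 (2020), 989--1062.

\bibitem{DFGGL} Y. Deng, C. Fan, S. Guo, Z. Guo and Y. Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{Du} J. Du, \emph{Parabola decoupling inequalities with constant loss}, arXiv:2612.14426.

\bibitem{Fe} C. Fefferman, \emph{A note on spherical summation multipliers}, Israel J. Math. 15 (1973), 44--52.

\bibitem{FGM} Y. Fu, L. Guth and D. Maldague, \emph{Sharp superlevel set estimates for small cap decouplings of the parabola}, Rev. Mat. Iberoam. 39 (2023), 975--1004.

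\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020), 779--830.

\bibitem{GM} L. Guth and D. Maldague, \emph{Amplitude dependent wave envelope estimates for the cone in $\R^3$}, arXiv:2206.01093.

\bibitem{GMW} L. Guth, D. Maldague and H. Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. 26 (2024), 875--917.

\bibitem{GSW} L. Guth, N. Solomon and H. Wang, \emph{Incidence estimates for well spaced tubes}, Geom. Funct. Anal. 29 (2019), 1844--1863.

\bibitem{J} B. Johnsrude, \emph{Small cap decoupling for the parabola with logarithmic constant}, arXiv:2305.00125.

\bibitem{KWY} J. Kim, L. Wang and C. K. Yeung, \emph{A note on small cap square function and decoupling estimates for the parabola}, arXiv:2603.07934.

\bibitem{LY} Z. K. Li and P.-L. Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949.

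\end{thebibliography}

\end{document}
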